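# A short proof that invariant random subgroups act conservatively on the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cannizzo proved that a sofic random subgroup of a finitely generated free group acts conservatively on the boundary. We prove this for every invariant random subgroup, directly from the definitions, by averaging the translates of a wandering set over a ball. The proof takes under a page and uses only elementary measure theory. A weighted version of the argument applies to stationary random subgroups of any countable group.

## 1. Introduction

Let $F$ be the free group on $n\ge1$ generators, and let $\partial F$ be the space of infinite reduced words. For $w\in F\setminus\{e\}$, let $C_w\subseteq\partial F$ be the set of words beginning with $w$. The *uniform measure* $m$ is the Borel probability measure with
$$
m(C_w)=\frac1{2n(2n-1)^{|w|-1}}.
$$
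The set $\operatorname{Sub}(F)$ of subgroups inherits a Borel structure from $\{0,1\}^F$. An *invariant random subgroup* (IRS) is a conjugation-invariant Borel probability measure on $\operatorname{Sub}(F)$.

Let $H\le F$. A Borel set $W\subseteq\partial F$ is *$H$-wandering* if its translates $hW$, $h\in H$, are pairwise disjoint. The action of $H$ is *conservative* if every Borel set $E$ is contained in $\bigcup_{h\in H\setminus\{e\}}hE$ up to a null set. The set
$$
E\setminus\bigcup_{h\in H\setminus\{e\}}hE
$$
is always $H$-wandering. To prove conservativity, it therefore suffices to show that all $H$-wandering sets are null.

**Theorem 1.** *Let $\mu$ be an IRS of $F$. For $\mu$-almost every $H\neq\{e\}$, all $H$-wandering sets are null. Hence $H$ acts conservatively on $(\partial F,m)$.*

The main theorem of [C1], Theorem 6.4 there, is the case where $\mu$ is sofic. The trivial subgroup has to be set aside, since every set is wandering for it. The proof in [C1] counts that case as conservative, which can only be a convention. Theorem 1 allows $\mu$ to have an atom at $\{e\}$ and does not assume ergodicity.

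### Previous results

Kaimanovich [K] proved conservativity for nontrivial normal subgroups. Grigorchuk, Kaimanovich and Nagnibeda [GKN] described the Hopf decomposition for an arbitrary subgroup of $F$. They showed that conservativity is equivalent to the spheres of the Schreier graph being negligible in size compared with those of $F$, and they asked about the random case.

Cannizzo [C1] treated sofic IRSs using that criterion. His proof splits into two cases according to a density property of the random Schreier graph. One case uses a recurrence for expected sphere sizes. The other uses a notion of relative thinness and a structural analysis of finite approximations.

The strongest earlier result for IRSs that I know of is in Cannizzo's thesis [C2, Theorem 1.2.2]. It gives conservativity on the Poisson boundary for IRSs of countable groups. Since $(\partial F,m)$ is the Poisson boundary of simple random walk for $n\ge2$, the removal of soficity is not new. I rely here on the abstract of [C2] and the account in [GL], and have not examined the proof in the thesis.

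Choi, Gekhtman, Yang and Zheng [CGYZ] prove conservativity under a different, deterministic hypothesis, namely for confined subgroups of groups with contracting elements. Recurrence properties of stationary actions of the whole group are studied in [AB] and [HK].

### What is new

The main contribution is the proof in Section 2. It reduces Theorem 1 to one inequality, (2) below, obtained by splitting a finite sum into two parts. It needs no Schreier graphs, finite approximations, growth criterion, Hopf or ergodic decomposition, Radon–Nikodym derivatives, or Poisson boundary theory. It uses only two facts from measure theory: cylinder sets determine a measure on $\partial F$, and the monotone convergence theorem.

Section 3 shows that the argument also gives the Poisson boundary result for infinite subgroups, and extends it from invariant to stationary random subgroups. To my knowledge, this extension is new.

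The ingredients have classical origins. The lemma below is the mean value property of harmonic measure on a regular tree. Applying such a property to a maximal mass is the idea behind the standard proof that stationary measures have no atoms on infinite orbits; compare [KM]. Minimal measurable majorants are the usual device for defining outer integrals.

## 2. Proof of Theorem 1

**Lemma.** *For every ball $B=\{g\in F:|g|\le r\}$ and every Borel set $W\subseteq\partial F$,*
$$
|B|\,m(W)=\sum_{g\in B}m(gW). \tag{1}
$$

*Proof.* View $\partial F$ as the space of ends of the Cayley tree. Let $K$ be the group of automorphisms of the unlabelled tree that fix $e$. It permutes the cylinders of each given length transitively, so $m$ is the unique $K$-invariant probability measure on $\partial F$.

Let $k\in K$ and $g\in F$, and put $g'=k(g)$. The automorphism $(g')^{-1}\circ k\circ g$ fixes $e$, so it preserves $m$. Thus $k_*g_*m=g'_*m$. Since $k$ permutes $B$, the probability measure $|B|^{-1}\sum_{g\in B}g_*m$ is $K$-invariant and hence equals $m$. As $B=B^{-1}$, this is (1). ∎

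*Proof of Theorem 1.* Call a Borel function $f:\operatorname{Sub}(F)\to[0,1]$ a *bound* if
$$
m(W)\le f(H)\qquad\text{for every $H$ and every $H$-wandering set $W$.}
$$
The constant $1$ is a bound, and the pointwise infimum of a sequence of bounds is a bound. Taking the infimum of a minimizing sequence, we obtain a bound $f$ for which $\int f\,d\mu$ is minimal.

Fix a ball $B$, and let $W$ be $H$-wandering. The sets $gW$ with $g\in H$ are disjoint, so their measures sum to at most $1$. For every other $g$, the set $gW$ is $gHg^{-1}$-wandering. Hence (1) gives
$$
|B|\,m(W)\;\le\;1+\sum_{g\in B\setminus H}f(gHg^{-1}). \tag{2}
$$
The right side, divided by $|B|$, is a Borel function of $H$. It takes values in $[0,1]$ because $e\in B\cap H$, so it is another bound. By minimality,
$$
\begin{aligned}
|B|\int f\,d\mu
&\le 1+\sum_{g\in B}\int \mathbf 1_{\{g\notin H\}}\,f(gHg^{-1})\,d\mu(H)\\
&= 1+\sum_{g\in B}\int \mathbf 1_{\{g\notin H\}}\,f(H)\,d\mu(H).
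\end{aligned}
$$
The equality holds because $\mu$ is invariant and $g\notin H$ is equivalent to $g\notin gHg^{-1}$. Subtracting the last sum from both sides gives
$$
\int |B\cap H|\,f(H)\,d\mu(H)\le1 .
$$
Now let the radius of $B$ tend to infinity. Every nontrivial subgroup $H$ of $F$ is infinite, so $|B\cap H|\uparrow\infty$. By monotone convergence, $f(H)=0$ for almost every $H\ne\{e\}$. For each such $H$, all $H$-wandering sets are null. ∎

This completes the proof of the main theorem. The remaining sections are supplements.

## 3. Stationary random subgroups of countable groups

The geometry of $F$ entered only through (1). Stationarity provides a weighted version of that identity in any group.

Let $G$ be a countable group, and let $p$ be a probability measure whose support generates $G$ as a semigroup. Let $G$ act measurably on a probability space $(X,m)$, and let $\mu$ be a Borel probability measure on $\operatorname{Sub}(G)$. For a bounded Borel function $f$ on $\operatorname{Sub}(G)$, put
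$$
Pf(H)=\sum_{g\in G}p(g)f(g^{-1}Hg).
$$
Assume that, for all measurable $W\subseteq X$ and all such $f$,
$$
m(W)=\sum_{g\in G}p(g)\,m(g^{-1}W),
\qquad
\int Pf\,d\mu=\int f\,d\mu. \tag{3}
$$

The first condition says that $m$ is $p$-stationary. It holds, for example, for the Poisson boundary of $(G,p)$. The second says that $\mu$ is stationary for the reflected measure $\check p(g)=p(g^{-1})$. It holds for every IRS and, when $p$ is symmetric, for every $p$-stationary random subgroup.

**Theorem 2.** *Under these assumptions, $\mu$-almost every $H$ has the following properties.*

1. *Every measurable $H$-wandering set has measure at most $1/|H|$, where $1/\infty=0$.*
2. *If $H$ is infinite and $E\subseteq X$ is measurable, then for $m$-almost every $x\in E$ there are infinitely many $h\in H$ with $hx\in E$.*

*Proof.* By iteration, (3) holds for every convolution power $p^{*j}$. Replacing $p$ by $\sum_{j\ge1}2^{-j}p^{*j}$, we may assume that $p(g)>0$ for all $g$.

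Fix an integer $k\ge1$. Call a measurable set $W$ *$(H,k)$-wandering* if
$$
\sum_{h\in H}\mathbf 1_W(hx)\le k\qquad\text{for all }x\in X.
$$
For such a set, $\sum_{h\in H}m(h^{-1}W)\le k$, and $g^{-1}W$ is $(g^{-1}Hg,k)$-wandering for every $g\in G$. Define bounds as in Section 2, now using $(H,k)$-wandering sets, and choose a bound $f$ with minimal integral.

Let $B\subseteq G$ be finite and nonempty, and put $c=\min_{g\in B}p(g)>0$. If $W$ is $(H,k)$-wandering, then
$$
Pf(H)-m(W)=\sum_{g\in G}p(g)\bigl[f(g^{-1}Hg)-m(g^{-1}W)\bigr].
$$
Every bracket is nonnegative. The brackets with $g\in B\cap H$ sum to at least $|B\cap H|f(H)-k$, since $g^{-1}Hg=H$ for these $g$. Writing $t_+=\max(t,0)$, we obtain
$$
m(W)\le Pf(H)-c\,\bigl(|B\cap H|f(H)-k\bigr)_+ .
$$
The right side is Borel and at most $1$. Taking $W=\varnothing$ shows that it is nonnegative, so it is a bound. Minimality and (3) now force
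$$
\int\bigl(|B\cap H|f(H)-k\bigr)_+\,d\mu(H)=0.
$$
Exhaust $G$ by a sequence of finite sets $B$, and then let $k$ range over the positive integers. We conclude that, for almost every $H$ and all $k$, every $(H,k)$-wandering set has measure at most $k/|H|$. The case $k=1$ is assertion 1.

For assertion 2, fix such an $H$ that is infinite, and put $N(x)=|\{h\in H:hx\in E\}|$. The function $N$ is measurable and constant on $H$-orbits. Hence $\{x\in E:N(x)\le k\}$ is $(H,k)$-wandering, and therefore null. Taking the union over $k$ finishes the proof. ∎

The constant $1/|H|$ is sharp. Let a finite group act on itself by left multiplication, with the uniform measure, and let $W$ contain one point from each $H$-orbit.

## 4. The growth formulation

In [C1], the main theorem is also expressed in terms of the growth of Schreier graphs. For completeness we deduce this form, using the wandering set constructed in [GKN].

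Let $S_r$ be the sphere of radius $r$ in $F$. Let $s_r(H)$ be the number of cosets $Hg$ whose shortest representative has length $r$. This is the size of the sphere of radius $r$ in the Schreier graph of $H$.

**Corollary.** *For every IRS of $F$, almost every $H\ne\{e\}$ satisfies $s_r(H)/|S_r|\to0$. The same holds with balls in place of spheres.*

*Proof.* Order reduced words first by length and then lexicographically. Let $T$ consist of the least element of each coset $Hg$, so that $|T\cap S_r|=s_r(H)$. The set $T$ is closed under taking prefixes: replacing a prefix by a smaller word in the same coset would produce a smaller representative.

Let $\Delta\subseteq\partial F$ be the set of words all of whose prefixes lie in $T$. It is the decreasing intersection of the sets $\bigcup_{t\in T\cap S_r}C_t$, so
$$
m(\Delta)=\lim_{r\to\infty}\frac{s_r(H)}{|S_r|}.
$$
Suppose that $\xi$ and $h\xi$ both lie in $\Delta$, with $h\in H$. If $t$ is a sufficiently long prefix of $\xi$, then the reduced word $ht$ is a prefix of $h\xi$. Thus $t$ and $ht$ both lie in $T$ and represent the same coset, so $h=e$.

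Hence $\Delta$ is $H$-wandering, and Theorem 1 gives $m(\Delta)=0$. The statement for balls follows by summing over radii. ∎
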